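\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\II}{\mathcal{II}}
\newcommand{\IIAB}{\mathcal{II}_{A,B}}
\newcommand{\Disj}{\mathit{Disj}}
\newcommand{\R}{\mathcal R}
\newcommand{\Q}{\mathcal Q}
\newcommand{\U}{\mathcal U}
\newcommand{\K}{\mathcal K}
\newcommand{\E}{\mathop{\mathbf E}}
\newcommand{\PR}{\mathop{\mathbf{Pr}}}
\newcommand{\val}{\mathrm{val}}

\title{Tight bounds on the communication complexity\\ of the inevitable intersection problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{inevitable intersection} problem ($\II$) Alice holds a member of a family $A$, Bob holds a member of a family $B$, every member of $A$ meets every member of $B$, and the players must name a common element.
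Gavinsky studied the case where each family consists of $M$ random $k$-subsets of $[n]$.
He proved a randomised lower bound of order $\min\{\log M,\,n^2/k^3\}$, which reaches $n^{1/5}$ for the best choice of parameters.

We determine the complexity of these instances. With high probability:
\begin{itemize}
\item the randomised complexity is $\Theta(\min\{\log M,\,n/k\})$, already under the uniform input distribution;
\item for $k=n^{2/3}$ and suitable $M$ it is $\Theta(n^{1/3})$, and equals the input length up to an additive $O(\log n)$;
\item the quantum complexity, without prior entanglement, is $\Omega(\min\{\log M,\,\sqrt{n/k}\})$, which is tight up to a factor of $\log n$. In particular, Gavinsky's $\Omega(n^{1/5})$ bound holds for quantum protocols too.
\end{itemize}

Under product distributions the exponent $1/3$ cannot be improved, either by other values of $k$ and $M$ or by any families whose intersection sizes are within a poly-logarithmic factor of one another.
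\end{abstract}

\section{Introduction}

Two players who hold one subset of $[n]$ each may be asked whether their sets meet, or they may be asked to exhibit a common element.
The first task is \emph{set disjointness} ($\Disj$).
It requires $\Omega(n)$ bits of randomised communication~\cite{KS92,Raz92} and $\Omega(\sqrt n)$ qubits of quantum communication~\cite{Raz03}.
The second task normally inherits this hardness, since a search that fails is evidence that the sets are disjoint.

Gavinsky~\cite{Gav16} asked what happens when there are no disjoint inputs at all.
His \emph{inevitable intersection} problem $\IIAB$ is the following.
\begin{quote}
Two families $A,B$ of subsets of $[n]$ are fixed, and each set in $A$ meets each set in $B$.
Given $a\in A$ and $b\in B$ respectively, Alice and Bob must find an element of $a\cap b$.
\end{quote}
The input space is covered by $n$ monochromatic rectangles, so arguments that rule out large biased rectangles do not apply.
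Nor can one feed a disjoint pair to a protocol, as one of the players would see that the input is illegal.

Let $A$ and $B$ be random families of $M$ sets of size $k$.
The main theorem of~\cite{Gav16} states that, for $n^8\le M\le\frac12\binom nk^{1/2}$ and with high probability, success probability $1/2$ under the uniform distribution over $A\times B$ costs more than
\begin{equation}\label{e_old}
\min\Big\{\frac{\log M}3-8\log n,\ \frac{n^2}{93636\,k^3}-4\log n\Big\}
\end{equation}
bits.
All pairs are likely to intersect only if $\log M\in O(k^2/n)$, so the most that \eqref{e_old} can give is $\Omega(n^{1/5})$, at $k=n^{3/5}$.
A footnote in~\cite{Gav16} suggests, without proof, that tight bounds should be attainable for all parameters.
We know of no later improvement of \eqref{e_old}.

Two lines of work come close.
The problem $\IIAB$ is a monotone Karchmer--Wigderson game~\cite{KW90}, and specially structured games are known to have worst-case randomised complexity $\Omega(\sqrt n)$~\cite{RW92} and even $\Omega(n/\log n)$~\cite{GP18}.
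Those proofs give the players correlated inputs, and they say nothing about product distributions or random families.
Bauer, Farshim and Mazaheri~\cite{BFM18} and Wang, Yang and Zhang~\cite{WYZ23} proved lower bounds for finding a common element of two independent random sets.
Their work suggests $n/k$ as the right order of complexity.
There, however, the inputs range over all subsets of $[n]$, disjoint pairs included, whereas $A$ and $B$ contain a vanishing fraction of the $k$-sets and the protocol may be tailored to them.

We replace \eqref{e_old} by
\begin{equation}\label{e_new}
\min\Big\{\log M-2\log n-7,\ \frac n{12\,k}-4\Big\}
\end{equation}
(Theorem~\ref{t_main}, which covers every success probability).
The first term is optimal up to an additive $O(\log n)$ and the second up to a constant factor.
This gives instances of complexity $\Theta(n^{1/3})$ under the uniform distribution, and no choice of $k$ and $M$ gives more (Corollary~\ref{c_main}).
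Theorem~\ref{t_limit} shows that, up to logarithmic factors, the same limit applies to all families with nearly equal intersection sizes.

We also prove a quantum lower bound of order $\min\{\log M,\sqrt{n/k}\}$ (Theorem~\ref{t_quantum}), which is tight up to a factor of $\log n$.\footnote{The quantum bound is for protocols without prior entanglement. We do not know whether it holds when unlimited entanglement is allowed.}
In spite of the obstacle described above, its proof is a reduction from $\Disj$.
The reduction does not run the given protocol. It first replaces it by another one, which is defined on all $k$-sets.

\section{Preliminaries}

Subsets of $[n]=\{1,\dots,n\}$ are identified with their characteristic vectors, so $x(i)=1$ means $i\in x$.
The binary logarithm is $\log$ and the natural one is $\ln$.
Throughout the paper $1\le k\le n/3$ and
\[
\K=\binom{[n]}k,\qquad p=\frac kn,\qquad \lambda=\frac{k^2}n,\qquad 1\le M\le|\K|.
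\]
By \emph{random $A,B$} we mean two independent uniformly random $M$-subsets of $\K$.
For a non-empty family $F$, the notation $X\sim F$ means that $X$ is a uniformly random member of $F$.

We use two standard facts about sampling without replacement.
The first is Maclaurin's inequality and the second is due to Hoeffding~\cite{Hoe63}.

\begin{claim}\label{c_samp}
Let $S$ be a uniformly random $m$-subset of a finite set $\Omega$, and let $g:\Omega\to[0,\infty)$ have mean $\bar g$. Then
\begin{enumerate}
\item[(a)] $\E\big[\prod_{\omega\in S}g(\omega)\big]\le\bar g^{\,m}$;
\item[(b)] if $g\le1$, then $\PR\big[\frac1m\sum_{\omega\in S}g(\omega)>\bar g+\varepsilon\big]\le e^{-2\varepsilon^2m}$ for every $\varepsilon>0$.
\end{enumerate}
\end{claim}

The next lemma locates the values of $M$ for which intersection is inevitable.

\begin{lemma}\label{l_int}
Let $x\in\K$ and $Y\sim\K$, and let $A,B$ be random.
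\begin{enumerate}
\item[(a)] Each of the events $|x\cap Y|\le\lambda/20$ and $|x\cap Y|\ge3\lambda$ has probability at most $e^{-4\lambda/5}$.
\item[(b)] If $M\le2^{\lambda/2}$, then with probability at least $1-2e^{-\lambda/10}$ all $a\in A$ and $b\in B$ satisfy $\lambda/20<|a\cap b|<3\lambda$.
\item[(c)] If $M\ge e^{6\lambda}$, then $A\times B$ contains a disjoint pair with probability at least $1-e^{-\sqrt M}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Claim~\ref{c_samp}(a) gives $\E[z^{|x\cap Y|}]\le(1+p(z-1))^k\le e^{\lambda(z-1)}$ for $z>0$.
Markov's inequality with $z=1/20$ and with $z=3$ proves (a).
Part (b) is a union bound over $M^2\le2^\lambda$ pairs.

For (c), fix $a\in A$. The fraction of $\K$ that is disjoint from $a$ is
\[
q\ge\Big(1-\frac k{n-k}\Big)^k\ge e^{-2k^2/(n-k)}\ge e^{-3\lambda}.
\]
The family $B$ avoids these sets with probability at most $(1-q)^M\le e^{-qM}\le e^{-\sqrt M}$.
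\end{proof}

\subsection*{Communication complexity}

We denote by $\R_s$ the public-coin complexity with success probability at least $s$ on every input.
The answer must be determined by the transcript and the coins.
When success is measured on average over an input distribution $\mu$ we write $\R_{\mu,s}$, and then the protocol may be taken to be deterministic.

The quantum counterparts are $\Q_s$ and $\Q_{\mu,s}$, in Yao's model~\cite{Yao93}.
The players have private workspaces of any finite dimension, and they may share random bits but no entanglement.
They send qubits in an order that does not depend on the input, which we call the \emph{schedule}.
Only Bob has to learn the answer, which he obtains by a final measurement.

\begin{definition}[Inevitable intersection problem~\cite{Gav16}]
For families $A,B$ of subsets of $[n]$, the problem $\IIAB$ is to output an element of $a\cap b$ on input $(a,b)\in A\times B$.
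The instance is \emph{valid} if $A\times B$ contains no disjoint pair.
The uniform distribution over $A\times B$ is denoted by $\U$.
\end{definition}

Our lower bounds do not assume validity: on a disjoint pair every answer counts as wrong.
We compare them with the following protocols, which use standard tools, namely min-wise sampling~\cite{Bro97} and distributed Grover search~\cite{BCW98}.

\begin{lemma}\label{l_up}
Let $A,B\subseteq\K$ have size $M$. A common element of $a\in A$ and $b\in B$ can be found
\begin{enumerate}
\item[(a)] deterministically with $\lceil\log M\rceil+\lceil\log n\rceil$ bits, if $a\cap b\ne\emptyset$;
\item[(b)] with probability at least $2/3$ and $O(n/k)$ bits, if $|a\cap b|\ge\lambda/20$;
\item[(c)] with probability at least $2/3$ and $O(\sqrt{n/k}\,\log n)$ qubits, if $|a\cap b|\ge\lambda/20$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), Alice names her input and Bob replies with the answer.

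For (b), the players make up to $N=\lceil120/p\rceil$ independent trials.
A trial uses a public sequence of independent uniform elements of $[n]$.
Let $u$ be its first term in $a$ and $v$ its first term in $b$, so that $\PR[u=v]=|a\cap b|/|a\cup b|\ge p/40$.
The players compare public random hash bits of $u$ and $v$, one at a time, until they see a mismatch or $h=\lceil\log(20N)\rceil$ matches.
At the first trial with $h$ matches, Alice announces the position of $u$ in the sequence, and $u$ is the answer.
The expected number of comparisons is at most $2N+h$.

Each of the following events has probability at most $1/20$:
\begin{itemize}
\item no trial has $u=v$;
\item some trial with $u\ne v$ yields $h$ matches;
\item in some trial the position of $u$ exceeds $\lceil\ln(20N)/p\rceil$;
\item more than $20(2N+h)$ comparisons are made.
\end{itemize}
The players give up when one of the last two limits is exceeded, so the cost is $O(1/p)$.

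For (c), Alice searches $a$ for an element of $b$.
At least a $p/20$ fraction of the candidates are solutions, so $O(1/\sqrt p)$ quantum queries suffice~\cite{BBHT98}.
Each query is implemented by sending $O(\log n)$ qubits to Bob and back.
\end{proof}

\section{Our argument}

A deterministic protocol of length $c$ cuts $A\times B$ into at most $2^c$ rectangles.
Let $(X,Y)\sim\U$, and suppose that inside a given rectangle the probabilities of $X(i)=1$ and of $Y(i)=1$ are $p\alpha_i$ and $p\beta_i$.
If the rectangle answers $i$, it is correct with probability $p^2\alpha_i\beta_i$.
So a good protocol must make one of the products $\alpha_i\beta_i$ as large as $1/p^2$.

We keep the starting point of~\cite{Gav16}: the rectangles form a \emph{partition}, so the average of $\alpha_i\beta_i$ over the rectangles is close to $1$, whatever the protocol does.
In~\cite{Gav16} this is combined with a bound on $\sum_i|\alpha_i-1|$.
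That sum really can be of order $\sqrt{kc}/p$ in a rectangle of density $2^{-c}$, which is why the argument stops at $c\approx n^2/k^3$.

We measure the bias of a rectangle by $\sum_i(\sqrt{\alpha_i}-1)^2$ instead.
This is a squared Hellinger distance, and we show that it is at most about $c/p$, even in a sparse random family.
It is linked to the products $\alpha_i\beta_i$ by the identity
\begin{equation}\label{e_id}
\big(\sqrt{\alpha\beta}-1\big)^2=\big(\sqrt\alpha-\sqrt\beta\big)^2+(\alpha-1)(\beta-1).
\end{equation}
Sum it over $i$ and average over the partition.
The last term nearly cancels, and the middle one contributes $O(c/p)$.
On the left, the answered coordinate alone contributes about $1/p^2$.
Hence $c\in\Omega(1/p)$.
Identity \eqref{e_id} plays the part of the cut-and-paste lemma in the proof of Bar-Yossef, Jayram, Kumar and Sivakumar for $\Disj$~\cite{BJKS04}.
Here it is applied to families whose coordinates are far from independent.

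Quantum protocols have no rectangles, and for them we argue differently.
Fix Bob's side of a $c$-qubit protocol.
What Alice can achieve against it depends only on $O(n4^c)$ real numbers, and her \emph{best response} is defined for every $k$-set, whether or not it belongs to $A$.
If $M$ is much larger than $n4^c$, then all best responses perform about equally well on $A$ and on $\K$.
We may therefore replace $A$ by $\K$, and then $B$ by $\K$.
The resulting protocol works on a domain that does contain disjoint pairs, and Razborov's bound applies to it.

Arguments of this kind appear in the subsampling of free games~\cite{AIM14}.
For deterministic communication they appear in the rank-sensitive counting of Hrube\v s~\cite{Hru24} and Mackenzie~\cite{Mac26}, and in the row and column sampling of Gaspers, He and Mackenzie~\cite{GHM25}.

\section{The randomised communication complexity of $\II$}

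For a non-empty $F\subseteq\K$ define
\[
\alpha_i(F)=\frac1p\cdot\PR_{X\sim F}[X(i)=1],
\qquad
H(F)=p\sum_{i=1}^n\Big(\sqrt{\alpha_i(F)}-1\Big)^2 .
\]
Note that $\sum_i\alpha_i(F)=n$ and $\alpha_i(F)\le1/p$.
Our first lemma bounds the bias of all subfamilies of a random family at once.

\begin{lemma}\label{l_bias}
Let $t\ge n^2$ and let $A$ be a uniformly random $M$-subset of $\K$.
With probability at least $1-e^{-t}$, every non-empty $F\subseteq A$ satisfies
\[
H(F)\le\frac1{|F|}\left(\ln\binom M{|F|}+2t\right).
\]
\end{lemma}

Informally, once $|F|$ exceeds $t$, the bias of $F$ is at most the logarithm of its inverse density in $A$, plus a constant.
The proof uses the method of types.

\begin{proof}
List $A$ in a uniformly random order.
Fix $I\subseteq[M]$ of size $m\ge1$, and let $F_I$ consist of the sets in the positions $I$.
Then $F_I$ is a uniformly random $m$-subset of $\K$.
Its \emph{profile} $(\alpha_i(F_I))_{i\in[n]}$ has at most $(M+1)^n$ possible values.

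Fix one such value $z$, so that $\sum_iz_i=n$, and put $g(x)=\prod_{i\in x}z_i$.
By Claim~\ref{c_samp}(a) for $\Omega=[n]$, the mean of $g$ over $\K$ is at most $1$.
By the same claim for $\Omega=\K$,
\[
\E\Big[\prod_{x\in F_I}g(x)\Big]\le1 .
\]
If $F_I$ has profile $z$, then each $i$ lies in exactly $mpz_i$ of its members.
The product then equals $\exp(mp\sum_iz_i\ln z_i)$, where $0\ln0=0$.
From $\ln\sqrt{z_i}\ge1-1/\sqrt{z_i}$ we get $z_i\ln z_i\ge2z_i-2\sqrt{z_i}$, and so
\[
\sum_iz_i\ln z_i\ \ge\ \sum_i\big(2z_i-2\sqrt{z_i}\big)\ =\ \sum_i\big(\sqrt{z_i}-1\big)^2 .
\]
By Markov's inequality, the profile equals $z$ with probability at most $\exp\big(-mp\sum_i(\sqrt{z_i}-1)^2\big)$.
Summing over the profiles that violate the lemma,
\[
\PR\left[m\cdot H(F_I)>\ln\binom Mm+2t\right]\le(M+1)^n\binom Mm^{-1}e^{-2t}.
\]
A union bound over $I$ and $m$ bounds the failure probability by $(M+1)^{n+1}e^{-2t}$.
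Since $M+1\le2^n$ and $n\ge3$, we have $(M+1)^{n+1}\le e^{n^2}\le e^t$.
\end{proof}

The second lemma holds for arbitrary families.

\begin{lemma}\label{l_part}
Let $A,B\subseteq\K$, and let $A\times B$ be partitioned into non-empty rectangles $r=A_r\times B_r$ with labels $\ell(r)\in[n]$.
Let $(X,Y)\sim\U$, let $r$ be the rectangle that contains $(X,Y)$, and let $s=\PR[\ell(r)\in X\cap Y]$. Then
\[
s\le2p^2+4p\cdot\E_r\big[H(A_r)+H(B_r)\big]+4\big(H(A)+H(B)\big).
\]
\end{lemma}

\begin{proof}
Write $\alpha_i=\alpha_i(A_r)$ and $\beta_i=\alpha_i(B_r)$.
Given $r$, the sets $X$ and $Y$ are independent, so $s=p^2\E_r[\alpha_{\ell(r)}\beta_{\ell(r)}]$.
Every $z\ge0$ satisfies $z\le2+2(\sqrt z-1)^2$.
Together with \eqref{e_id} this gives
\begin{align*}
s&\le2p^2+2p^2\,\E_r\sum_i\big(\sqrt{\alpha_i\beta_i}-1\big)^2\\
&=2p^2+2p^2\,\E_r\sum_i\big(\sqrt{\alpha_i}-\sqrt{\beta_i}\big)^2+2p^2\,\E_r\sum_i(\alpha_i-1)(\beta_i-1).
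\end{align*}
As $(\sqrt\alpha-\sqrt\beta)^2\le2(\sqrt\alpha-1)^2+2(\sqrt\beta-1)^2$, the middle term is at most $4p\,\E_r[H(A_r)+H(B_r)]$.

For the last term, note that $p^2(\alpha_i-1)(\beta_i-1)$ is the expectation of $(X(i)-p)(Y(i)-p)$ given $r$.
The rectangles partition $A\times B$, so
\[
p^2\,\E_r\big[(\alpha_i-1)(\beta_i-1)\big]=\E\big[(X(i)-p)(Y(i)-p)\big]=p^2\big(\alpha_i(A)-1\big)\big(\alpha_i(B)-1\big).
\]
For $0\le z\le1/p$ we have $p(\sqrt z+1)^2\le4$, and therefore $p^2(z-1)^2\le4p(\sqrt z-1)^2$.
It follows that the last term is at most
\[
p^2\sum_i\Big(\big(\alpha_i(A)-1\big)^2+\big(\alpha_i(B)-1\big)^2\Big)\le4\big(H(A)+H(B)\big).\qedhere
\]
\end{proof}

The two lemmas combine to give our main result.

\begin{theorem}\label{t_main}
Let $t\ge n^2$ and let $A,B$ be random.
With probability at least $1-2e^{-t}$, for all $s\in(0,1]$,
\[
\R_{\U,s}(\IIAB)\ \ge\ \min\Big\{\log\frac{sM}t-6,\ \ \frac{s\,n}{6\,k}-4\Big\}.
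\]
\end{theorem}

The choice $s=1/2$, $t=n^2$ gives \eqref{e_new}.
For $M\ge n^8$ one may also take $t=M^{1/3}$.
The failure probability is then below the $\exp(n-M^{1/3}+1)$ of~\cite{Gav16}, and the first term is $\frac23\log M-7$.
As in~\cite{Gav16}, the proof bounds the size of every partition into rectangles, whether or not it comes from a protocol.

\begin{corollary}\label{c_main}
Let $A,B$ be random.
\begin{enumerate}
\item[(a)] If $k\le n/100$ and $n^3\le M\le2^{\lambda/2}$, then with probability $1-O(e^{-\lambda/10})$ the instance is valid and
\[
\R_{1/2}(\IIAB),\ \R_{\U,1/2}(\IIAB)\ \in\ \Theta\big(\min\{\log M,\ n/k\}\big).
\]
\item[(b)] If $k=\lceil n^{2/3}\rceil$ and $M=\lfloor2^{n^{1/3}/13}\rfloor$, then with probability $1-2^{-\Omega(n^{1/3})}$ the instance is valid and both complexities equal $\log M\pm O(\log n)$, which is $\Theta(n^{1/3})$.
\item[(c)] There is a constant $C$ such that, for all $k$ and $M$, the probability that the instance is valid and $\R_{\U,1/2}(\IIAB)>Cn^{1/3}$ is at most $2^{-\Omega(n^{1/3})}$.
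\end{enumerate}
\end{corollary}

By Lemma~\ref{l_int}(c), the upper limit on $\log M$ in (a) is within a constant factor of the point where valid instances disappear.

\begin{proof}
In (a) and (b), validity follows from Lemma~\ref{l_int}(b), and the upper bounds then follow from Lemma~\ref{l_up}.
The lower bounds follow from \eqref{e_new}.
Indeed, in (a) its two terms are at least $\frac13\log M-7$ and $n/(24k)$, and in (b) its second term exceeds $\log M$ for large $n$.

In (c) we may assume that $\log M>9n^{1/3}$, as otherwise Lemma~\ref{l_up}(a) applies.
If $k\le n^{2/3}$, then $M\ge e^{6\lambda}$ and the instance is valid with probability at most $e^{-\sqrt M}$.
If $k>n^{2/3}$, then $\lambda>n^{1/3}$.
By Lemma~\ref{l_int}(a) and Markov's inequality, except with probability $4e^{-4\lambda/5}$ at least three quarters of the pairs in $A\times B$ have $|a\cap b|>\lambda/20$.
Lemma~\ref{l_up}(b) then gives success probability at least $1/2$ under $\U$ with $O(n^{1/3})$ bits.
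\end{proof}

\begin{proof}[Proof of Theorem~\ref{t_main}]
Assume that both $A$ and $B$ satisfy the conclusion of Lemma~\ref{l_bias}.
Since $\binom Mm\le(eM/m)^m$, every non-empty subfamily $F$ of $A$ or of $B$ has
\[
H(F)\le1+\ln\frac M{|F|}+\frac{2t}{|F|}.
\]
The lemma also gives $H(A),H(B)\le2t/M$.

Consider a partition of $A\times B$ into $L$ labelled rectangles, with success probability at least $s$.
The rectangle $r$ has probability $|A_r||B_r|/M^2$.
A distribution on $L$ points has entropy at most $\ln L$, so
\[
\E_r\Big[\ln\frac{M^2}{|A_r||B_r|}\Big]\le\ln L .
\]
Moreover $\E_r[1/|A_r|]=\sum_r|B_r|/M^2\le L/M$, and the same bound holds for $\E_r[1/|B_r|]$.
Hence
\[
\E_r\big[H(A_r)+H(B_r)\big]\le2+\ln L+\frac{4tL}M,
\]
and Lemma~\ref{l_part} yields
\[
s\le p\,(4\ln L+10)+\frac{32\,tL}M .
\]
A deterministic protocol of length $c$ has $L\le2^c$.
If $c<\log(sM/t)-6$, the last summand is below $s/2$.
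Then $p\,(3c+10)>s/2$, and so $c>s/(6p)-4$.
\end{proof}

\section{The quantum communication complexity of $\II$}

We begin with the lemma that lets us pass from $A\times B$ to $\K\times\K$.
Suppose that non-empty sets $U_x,V_y\subseteq[-1,1]^D$ are given for all $x,y\in\K$, and that $0\le\langle u,v\rangle\le1$ whenever $u\in\bigcup_xU_x$ and $v\in\bigcup_yV_y$.
For non-empty $F,G\subseteq\K$ let
\[
\val(F,G)=\sup\ \E_{X\sim F,\,Y\sim G}\big[\langle u_X,v_Y\rangle\big],
\]
where $X$ and $Y$ are independent and the supremum is over all choices of $u_x\in U_x$ and $v_y\in V_y$.

\begin{lemma}\label{l_transfer}
For random $A,B$, with probability at least $1-2(80D)^De^{-M/800}$,
\[
\val(A,B)\le\val(\K,\K)+\frac3{20}.
\]
\end{lemma}

Informally, a game of dimension $D$ does not become much easier when its inputs are restricted to random samples of size well above $D\log D$.

\begin{proof}
Let $\varepsilon=1/40$ and let $W$ be the convex hull of $\bigcup_yV_y$.
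For $w\in W$ define the payoff of Alice's best response,
\[
f_w(x)=\sup_{u\in U_x}\langle u,w\rangle\in[0,1].
\]
The vectors $u_x$ are chosen separately for each $x$, so for all $F$ and $G$,
\begin{equation}\label{e_best}
\val(F,G)=\sup_{(v_y)}\ \E_{X\sim F}\big[f_{\bar v}(X)\big],\qquad\text{where }\bar v=\E_{Y\sim G}[v_Y]\in W.
\end{equation}

Cut $[-1,1]^D$ into $(80D)^D$ cubes of side $\varepsilon/D$, and pick one point of $W$ in each cube that meets $W$.
These points do not depend on $A$ or $B$.
By Claim~\ref{c_samp}(b), except with probability $(80D)^De^{-M/800}$, each picked point $w$ satisfies $\E_{X\sim A}[f_w(X)]\le\E_{X\sim\K}[f_w(X)]+\varepsilon$.
If $w$ and $w'$ lie in the same cube, then $|f_w-f_{w'}|\le\varepsilon$ everywhere.
So the same inequality holds for all $w\in W$, with $3\varepsilon$ in place of $\varepsilon$.

By \eqref{e_best}, it follows that $\val(A,G)\le\val(\K,G)+3\varepsilon$ for every $G$, and in particular for $G=B$.
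Symmetrically, with the same failure probability, $\val(\K,B)\le\val(\K,\K)+3\varepsilon$.
\end{proof}

On the full domain we rely on Razborov's theorem.

\begin{claim}[\cite{Raz03}]\label{c_raz}
Deciding whether $x,y\subseteq[m]$ are disjoint, with error at most $1/3$, requires $\Omega(\sqrt m)$ qubits.
This holds with shared randomness, and under the promise that $|x\cap y|\le1$.\footnote{The theorem in~\cite{Raz03} is stated without the promise. The version with the promise is standard, and it can be deduced as follows.
Fix a large constant $S$.
If $|x\cap y|\ge S$, a random part of $[m]$ of density $3/S$ is likely to contain a common element, and it can be tested with $O(\sqrt{m/S})$ qubits~\cite{AA05}.
If $1\le|x\cap y|<S$, a random part of density $1/2$ contains exactly one common element with probability at least $2^{-S}$.
So a $c$-qubit protocol for the promise problem solves $\Disj$ with $O(\sqrt{m/S})+O_S(c)$ qubits.}
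\end{claim}

\begin{lemma}\label{l_full}
There is a constant $\gamma>0$ such that every quantum protocol that finds a common element of independent $X,Y\sim\K$ with probability at least $1/3$ uses more than $\gamma\sqrt{n/k}-1$ qubits.
\end{lemma}

\begin{proof}
Let the protocol use $c$ qubits.
By Markov's inequality, $|X\cap Y|>6\lambda$ with probability at most $1/6$.
So for some $j$ with $1\le j\le\min\{6\lambda,k\}$, the protocol succeeds with probability at least $1/6$ conditioned on $|X\cap Y|=j$.
If the players first apply a public random permutation of $[n]$, it succeeds with this probability on every pair of $k$-sets that have exactly $j$ common elements.

Let $m=\lfloor k/j\rfloor\ge\lfloor n/(6k)\rfloor$.
Since $3k\le n$, we can choose pairwise disjoint subsets of $[n]$ as follows: blocks $T_1,\dots,T_m$ of size $j$, and one pool of size $k$ for each player.
Given $x\subseteq[m]$, Alice forms $\bigcup_{i\in x}T_i$ and pads it to size $k$ from her pool.
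Bob does the same with $y\subseteq[m]$.
The new sets have $j\cdot|x\cap y|$ common elements.

The players run the protocol on them.
If Bob's answer lies in some block $T_i$, he sends $i$ to Alice and they check whether $i\in x\cap y$.
This never finds an intersection when $x\cap y=\emptyset$, and finds one with probability at least $1/6$ when $|x\cap y|=1$.
Seven repetitions bring the error below $1/3$.
By Claim~\ref{c_raz}, $c\ge\Omega(\sqrt m)-O(\log(m+1))$.
This proves the lemma when $n/k$ exceeds a large constant.
For small enough $\gamma$ the remaining cases are trivial.
\end{proof}

\begin{theorem}\label{t_quantum}
For random $A,B$, with probability at least $1-e^{-M/2000}$,
\[
\Q_{\U,1/2}(\IIAB)\ >\ \min\Big\{\frac{\log M}2-\log n-6,\ \ \gamma\sqrt{n/k}-1\Big\},
\]
where $\gamma$ is the constant from Lemma~\ref{l_full}.
\end{theorem}

Together with Lemmas~\ref{l_int}(b) and~\ref{l_up}, the theorem immediately gives the following.

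\begin{corollary}
Let $k\in o(n)$ and $n^3\le M\le2^{\lambda/2}$.
With probability $1-O(e^{-\lambda/10})$, random $A,B$ form a valid instance and
\[
\Omega\Big(\min\big\{\log M,\sqrt{n/k}\big\}\Big)\le\Q_{\U,1/2}(\IIAB)\le\Q_{1/2}(\IIAB)\le O\Big(\min\big\{\log M,\sqrt{n/k}\,\log n\big\}\Big).
\]
In particular, for the parameters $k=n^{3/5}$ and $M=2^{n^{1/5}/5}$ of~\cite{Gav16}, the quantum complexity is $\Theta(n^{1/5})$.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{t_quantum}]
Let $c$ be the integer part of the minimum; we may assume that $c\ge0$.
By averaging over the shared random bits and by padding, it suffices to consider protocols that have no shared randomness and send exactly $c$ qubits.

Fix one of the $2^c$ schedules.
A \emph{programme} for Alice consists of a workspace and the unitaries that she applies, starting from a fixed state.
A programme for Bob also includes a final projective measurement $(E_i)_{i\in[n]}$.
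Any programme for Alice can be run against any programme for Bob.
A protocol is just an assignment of a programme to each input of each player.

By the decomposition of Yao and Kremer~\cite{Yao93,Kre95}, the state before the measurement is
\[
\sum_{\tau\in\{0,1\}^c}\phi_\tau\otimes\psi_\tau,\qquad\|\phi_\tau\|,\|\psi_\tau\|\le1,
\]
where $\phi_\tau$ depends only on Alice's programme and $\psi_\tau$ only on Bob's.
(To see this, expand each transmitted qubit in the standard basis.)
The probability that the answer lies in $x\cap y$ is therefore
\[
\sum_{i\in[n]}\ \sum_{\tau,\tau'}\ \Big(x(i)\,\langle\phi_\tau,\phi_{\tau'}\rangle\Big)\cdot\Big(y(i)\,\langle\psi_\tau,E_i\psi_{\tau'}\rangle\Big).
\]
Let $u$ list the real and imaginary parts of the left factors.
Let $v$ list the real parts and the negated imaginary parts of the right factors.
Then the probability equals $\langle u,v\rangle$, where $u,v\in[-1,1]^D$ and $D=2n4^c$.

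Let $U_x$ be the set of vectors $u$ that arise from $x$ and all programmes for Alice, and define $V_y$ likewise.
All the inner products are probabilities, so these sets satisfy the assumptions of Lemma~\ref{l_transfer}.
The quantity $\val(F,G)$ is the supremum of the success probabilities on $F\times G$ of protocols with the given schedule.
Since $c\le\gamma\sqrt{n/k}-1$, Lemma~\ref{l_full} gives $\val(\K,\K)\le1/3$.
So $\val(A,B)\le1/3+3/20<1/2$, unless the conclusion of Lemma~\ref{l_transfer} fails.

It remains to take a union bound over the schedules.
The choice of $c$ gives $D\le M/(2048\,n)$.
Hence $\ln(80D)\le\ln M\le n$, and $c+1\le D\le M/6144$.
The total failure probability is at most
\[
2^{c+1}(80D)^De^{-M/800}\le\exp\Big(\frac M{6144}+\frac M{2048}-\frac M{800}\Big)\le e^{-M/2000}.\qedhere
\]
\end{proof}

\section{Beyond random families}

In the instances of Corollary~\ref{c_main}(b), all intersection sizes are within a constant factor of one another, by Lemma~\ref{l_int}(b).
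We close by showing that no families with this property are substantially harder under a product distribution.

\begin{theorem}\label{t_limit}
Let $A,B$ be any families of subsets of $[n]$ such that $1\le K_0\le|a\cap b|\le K_1$ for all $a\in A$ and $b\in B$.
For every product distribution $\mu$ on $A\times B$,
\[
\R_{\mu,1/2}(\IIAB)\in O\Big(\big(n\,K_1/K_0\big)^{1/3}\log^{4/3}n\Big).
\]
\end{theorem}

We combine two protocols.
The first is a search version of Yannakakis's halving argument~\cite{Yan91}, as extended to few witnesses by Karchmer, Newman, Saks and Wigderson~\cite{KNSW94} and improved by Grolmusz and Tardos~\cite{GT03}.
The second is in the spirit of the protocol of Babai, Frankl and Simon for product distributions~\cite{BFS86}.

\begin{proof}
\emph{A protocol of cost $O(K_1\log^2n)$.}
At the start of a round, let $A'\times B'$ be the set of inputs consistent with the transcript.
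Let $T=(\bigcup A')\cap(\bigcup B')$, and let $K$ be the largest intersection size in $A'\times B'$.
Call $S$ a \emph{top set} if $|S|=K$ and $S=a\cap b$ for some $(a,b)\in A'\times B'$.
Let $T_A(S)$ consist of the elements of $T\setminus S$ that lie in some $a\in A'$ with $a\supseteq S$, and define $T_B(S)$ likewise.
By the maximality of $K$ these two sets are disjoint, so one of them has size at most $|T|/2$.

If Alice's input contains a top set $S$ with $|T_A(S)|\le|T|/2$, she sends it.
Bob either names an element of $S$ in his input, which ends the protocol, or reports that there is none.
In the latter case the new $T$ is contained in $T_A(S)$.
If Alice has no such set, Bob tries the symmetric step.
If neither has one, then no remaining pair has $K$ common elements, so $K$ decreases.
There are thus $O(\log n)$ rounds of cost $O(K_1\log n)$ and at most $K_1$ rounds of cost $O(1)$.

\emph{A protocol of cost $O(\sqrt{n/K_0}\,\log n)$.}
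Let $\theta=\sqrt{K_0/(2n)}$.
At the start of a round, the input distribution given the transcript is still a product.
Let $p_i$ and $q_i$ be the probabilities of $X(i)=1$ and $Y(i)=1$ under it.
Alice names some $i\in X$ with $q_i\ge\theta$, if she has one, and Bob names some $j\in Y$ with $p_j\ge\theta$, if he has one.
They stop if a named element is common to both.

If nobody names anything, there are at least $K_0$ common elements $i$ with $p_i,q_i<\theta$.
The expected number of such elements is at most $n\theta^2=K_0/2$, so this happens with probability at most $1/2$.
Hence one of the two players names an element with probability at least $1/4$.
By independence, the other player then holds it with probability at least $\theta$.
So $\lceil4/\theta\rceil$ rounds succeed with probability at least $1-1/e$.

The smaller of the two costs is at most their weighted geometric mean, which has order
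\[
\big(K_1\log^2n\big)^{1/3}\big(\sqrt{n/K_0}\,\log n\big)^{2/3}=\big(n\,K_1/K_0\big)^{1/3}\log^{4/3}n.\qedhere
\]
\end{proof}

For arbitrary valid instances the second protocol gives only $O(\sqrt n\log n)$.
We leave open whether families with very uneven intersection sizes can have complexity $n^{1/3+\Omega(1)}$ under a product distribution.

\begin{thebibliography}{KNSW94}

\bibitem[AA05]{AA05} S.~Aaronson and A.~Ambainis. Quantum search of spatial regions. \emph{Theory of Computing} 1, 2005.

\bibitem[AIM14]{AIM14} S.~Aaronson, R.~Impagliazzo and D.~Moshkovitz. AM with multiple Merlins. \emph{CCC}, 2014.

\bibitem[BBHT98]{BBHT98} M.~Boyer, G.~Brassard, P.~H\o yer and A.~Tapp. Tight bounds on quantum searching. \emph{Fortschritte der Physik} 46, 1998.

\bibitem[BCW98]{BCW98} H.~Buhrman, R.~Cleve and A.~Wigderson. Quantum vs.\ classical communication and computation. \emph{STOC}, 1998.

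\bibitem[BFM18]{BFM18} B.~Bauer, P.~Farshim and S.~Mazaheri. Combiners for backdoored random oracles. \emph{CRYPTO}, 2018.

\bibitem[BFS86]{BFS86} L.~Babai, P.~Frankl and J.~Simon. Complexity classes in communication complexity theory. \emph{FOCS}, 1986.

\bibitem[BJKS04]{BJKS04} Z.~Bar-Yossef, T.~S.~Jayram, R.~Kumar and D.~Sivakumar. An information statistics approach to data stream and communication complexity. \emph{J.\ Comput.\ Syst.\ Sci.} 68, 2004.

\bibitem[Bro97]{Bro97} A.~Broder. On the resemblance and containment of documents. \emph{Compression and Complexity of Sequences}, 1997.

\bibitem[Gav16]{Gav16} D.~Gavinsky. The communication complexity of the inevitable intersection problem. arXiv:1611.08842.

\bibitem[GHM25]{GHM25} S.~Gaspers, T.~Z.~He and S.~Mackenzie. NP-hardness and additive inapproximability of deterministic communication complexity. arXiv:2508.05597.

\bibitem[GP18]{GP18} M.~G\"o\"os and T.~Pitassi. Communication lower bounds via critical block sensitivity. \emph{SIAM J.\ Comput.} 47, 2018.

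\bibitem[GT03]{GT03} V.~Grolmusz and G.~Tardos. A note on non-deterministic communication complexity with few witnesses. \emph{Theory Comput.\ Syst.} 36, 2003.

\bibitem[Hoe63]{Hoe63} W.~Hoeffding. Probability inequalities for sums of bounded random variables. \emph{J.\ Amer.\ Statist.\ Assoc.} 58, 1963.

\bibitem[Hru24]{Hru24} P.~Hrube\v s. Hard submatrices for non-negative rank and communication complexity. \emph{CCC}, 2024.

\bibitem[KNSW94]{KNSW94} M.~Karchmer, I.~Newman, M.~Saks and A.~Wigderson. Non-deterministic communication complexity with few witnesses. \emph{J.\ Comput.\ Syst.\ Sci.} 49, 1994.

\bibitem[Kre95]{Kre95} I.~Kremer. \emph{Quantum communication}. Master's thesis, Hebrew University, 1995.

\bibitem[KS92]{KS92} B.~Kalyanasundaram and G.~Schnitger. The probabilistic communication complexity of set intersection. \emph{SIAM J.\ Discrete Math.} 5, 1992.

\bibitem[KW90]{KW90} M.~Karchmer and A.~Wigderson. Monotone circuits for connectivity require super-logarithmic depth. \emph{SIAM J.\ Discrete Math.} 3, 1990.

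\bibitem[Mac26]{Mac26} S.~Mackenzie. Lossless hardness condensation in deterministic communication complexity. arXiv:2609.28691.

\bibitem[Raz92]{Raz92} A.~Razborov. On the distributional complexity of disjointness. \emph{Theoret.\ Comput.\ Sci.} 106, 1992.

\bibitem[Raz03]{Raz03} A.~Razborov. Quantum communication complexity of symmetric predicates. \emph{Izvestiya: Mathematics} 67, 2003.

\bibitem[RW92]{RW92} R.~Raz and A.~Wigderson. Monotone circuits for matching require linear depth. \emph{J.\ ACM} 39, 1992.

\bibitem[WYZ23]{WYZ23} S.~Wang, G.~Yang and J.~Zhang. Communication complexity of set-intersection problems and its applications. ECCC TR23-164, 2023.

\bibitem[Yan91]{Yan91} M.~Yannakakis. Expressing combinatorial optimization problems by linear programs. \emph{J.\ Comput.\ Syst.\ Sci.} 43, 1991.

\bibitem[Yao93]{Yao93} A.~Yao. Quantum circuit complexity. \emph{FOCS}, 1993.

\end{thebibliography}

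\end{document}
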